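# A short proof of the Combettes–Reyes theorem on prescribed best approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combettes and Reyes proved the equivalence of ten conditions, the first of which says that the orthogonal projections of a vector onto finitely many closed subspaces of a Hilbert space can be prescribed arbitrarily. We give a short, self-contained proof of the full theorem. When most of their cycle of implications is run backwards, the only analytic difficulty left is one inequality, applied once to a pair of subspaces and once to their orthogonal complements. That inequality follows from summing one series. The proof does not invoke Baire's theorem, the open mapping or closed range theorems, or any duality theorem for sums or angles.

## 1. The theorem

Let $H$ be a real or complex Hilbert space. For a closed subspace $M$, let $P_M$ be the orthogonal projector onto $M$ and $d_M$ the distance to $M$. The cosine of the Friedrichs angle between subspaces $M$ and $N$ is

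$$
c(M,N)=\sup\{|\langle u,v\rangle| : u\in M,\ v\in N,\ \ u,v\perp M\cap N,\ \ \|u\|,\|v\|\le 1\}.
$$

Fix closed subspaces $U_1,\dots,U_m$ of $H$, with $m\ge2$ (the case $m=1$ is trivial). Write $P_i=P_{U_i}$ and $P_i^\perp=I-P_i$. For $0\le i<m$, put

$$
U_{i+}=U_{i+1}+\dots+U_m,\qquad P_{i+}=P_{\overline{U_{i+}}},\qquad P_{i+}^\perp=I-P_{i+}.
$$

The family is *independent* if $u_1+\dots+u_m=0$ with $u_j\in U_j$ forces every $u_j=0$. Equivalently, $U_i\cap U_{i+}=\{0\}$ for $1\le i<m$.

**Theorem** (Combettes–Reyes [4, Theorem 2.8]). *The following are equivalent, where each of* (ii)–(x) *is required for every $i\in\{1,\dots,m-1\}$.*

- **(i)** For all $u_1\in U_1,\dots,u_m\in U_m$, there is $x\in H$ with $P_jx=u_j$ for every $j$.
- **(ii)** For every $u\in U_i$, there is $x\in H$ with $P_ix=u$ and $P_jx=0$ for all $j>i$.
- **(iii)** $P_i(U_{i+}^\perp)=U_i$.
- **(iv)** $U_i^\perp+U_{i+}^\perp=H$.
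- **(v)** The family is independent, and $d_{U_i^\perp\cap U_{i+}^\perp}\le\gamma_i\,(d_{U_i^\perp}+d_{U_{i+}^\perp})$ for some $\gamma_i>0$.
- **(vi)** The family is independent, and $U_i+U_{i+}$ is closed.
- **(vii)** The family is independent, and $c(U_i,U_{i+})<1$.
- **(viii)** There is $\gamma_i\ge1$ such that $\|u\|\le\gamma_i\|P_{i+}^\perp u\|$ for all $u\in U_i$.
- **(ix)** There is $\gamma_i\ge2$ such that $\|x\|\le\gamma_i(\|P_i^\perp x\|+\|P_{i+}^\perp x\|)$ for all $x\in H$.
- **(x)** $\|P_iP_{i+}\|<1$.

The numbering is that of [4]. Condition (i) is the *inverse best approximation property*. The sums $U_{i+}$ are not assumed closed. In (vii), one may read either $U_{i+}$ or its closure, and the proof below covers both readings.

## 2. Previous proofs and what is new

**Previous work.** For $m=2$, several of the equivalences appear in Nikol'skii [10, p. 201] and Havin–Jöricke [9, pp. 88–91], as noted in [4]. The only published proof of the full statement that I know is the original one. It follows the cycle (i) ⇒ (ii) ⇒ ⋯ ⇒ (x) ⇒ (i), and its four substantial steps use the following tools.

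| Step in [4] | Tools |
|---|---|
| (iv) ⇒ (v) | A distance estimate derived from the open mapping theorem [3, Corollaire II.9] |
| (v) ⇒ (vi) | The converse of that estimate, and the theorem that $M+N$ is closed if and only if $M^\perp+N^\perp$ is [3, Théorème II.15] |
| (vi) ⇒ (vii) | The angle criterion for a closed sum [5, Theorem 9.35] |
| (x) ⇒ (i) | A two-subspace solution formula built from two Neumann series, then an induction on affine solution sets |

Two later works offer shortcuts for parts of this.

Feshchenko [7, main theorem] (see also [6]) observed that the adjoint of $x\mapsto(P_jx)_j$ is the addition map $(u_j)_j\mapsto\sum_j u_j$. He deduced from the closed range and bounded inverse theorems that (i) holds exactly when the family is independent and $U_1+\dots+U_m$ is closed. His list of criteria also has symmetric variants of (iv) and (viii), but it does not include (v), (vii), (ix) or (x).

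Bauschke, Khan and Moursi [2] recently gave a short proof, in real Hilbert spaces, that $M+N$ is closed $\iff c(M,N)<1\iff M^\perp+N^\perp$ is closed. They first prove $c(M,N)=c(M^\perp,N^\perp)$, and then quote the theorem that an injective operator with closed range is bounded below. This supplies two of the results in the table.

**What is new.** The contribution is the proof, which uses the order

$$
\text{(i)}\Rightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(iv)}
\overset{*}{\Rightarrow}\text{(ix)}\Rightarrow\text{(viii)}\Rightarrow\text{(x)}
\Rightarrow\text{(vii)}\Rightarrow\text{(vi)}
\overset{*}{\Rightarrow}\text{(v)}\Rightarrow\text{(i)}.
$$

It rests on two observations.

1. The two starred arrows are instances of the same lemma, for the pairs $(U_i^\perp,U_{i+}^\perp)$ and $(U_i,U_{i+})$.
2. The inequalities in (v) chain into a single estimate, which solves all $m$ equations in (i) at once.

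As a result, the converse distance estimate, the duality of closed sums, the duality of angles, the harder half of the angle criterion, and the Neumann series need neither be quoted nor reproved. The only background used is the projection theorem and the basic properties of orthogonal projectors.

**Credit for the ingredients.** The statement of the lemma is known; see [1, Theorem 5.19]. Its proof below is a gliding hump argument, with signs and weights $3^{-n}$ as in Sokal's proof of the uniform boundedness theorem [11]. The idea that uniform boundedness arguments can replace the open mapping theorem in Hilbert space is classical; see [8]. The final density argument is that of [4, Proposition 2.5], and the first three arrows are essentially as in [4].

## 3. The proof

We use two elementary remarks.

**(A)** A bounded linear map $T$ between Hilbert spaces that satisfies $\|x\|\le C\|Tx\|$ for all $x$ has closed range. Indeed, if $Tx_n\to y$, then $(x_n)$ is Cauchy and $y=T(\lim x_n)$.

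**(B)** Since $d_{M^\perp}(x)=\|P_{\overline M}\,x\|$ and $U_i^\perp\cap U_{i+}^\perp=U_{(i-1)+}^\perp$, the inequality in (v) says that

$$
\|P_{(i-1)+}x\|\le\gamma_i\big(\|P_ix\|+\|P_{i+}x\|\big)\qquad(x\in H).\tag{1}
$$

**Lemma.** *Let $M_1,\dots,M_r$ be closed subspaces of $H$ whose sum $M$ is closed. Then, for all sufficiently large $\gamma$,*

$$
\|P_Mx\|\le\gamma\sum_{j=1}^r\|P_{M_j}x\|\qquad(x\in H).
$$

*Proof.* Neither side changes when $x$ is replaced by $P_Mx$. So if no $\gamma$ works, there are unit vectors $e_1,e_2,\ldots\in M$ with $\sum_j\|P_{M_j}e_n\|\le4^{-n}$. Replacing $e_n$ by $-e_n$ where necessary, successively for $n=2,3,\dots$, we arrange that

$$
\operatorname{Re}\Big\langle\sum_{k<n}3^{-k}e_k,\ e_n\Big\rangle\ge0 .
$$

As $M$ is closed, $z=\sum_{k\ge1}3^{-k}e_k$ lies in $M$, say $z=\sum_jz_j$ with $z_j\in M_j$. For every $n$,

$$
\frac{3^{-n}}2=3^{-n}-\sum_{k>n}3^{-k}
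\le\operatorname{Re}\langle z,e_n\rangle
=\operatorname{Re}\sum_j\langle z_j,P_{M_j}e_n\rangle
\le4^{-n}\max_j\|z_j\|.
$$

This is false for large $n$. ∎

*Proof of the theorem.*

**(i) ⇒ (ii) ⇒ (iii).** Condition (ii) is a special case of (i). Condition (iii) restates (ii), because $U_{i+}^\perp=\bigcap_{j>i}\ker P_j$.

**(iii) ⇒ (iv).** Given $x\in H$, choose $y\in U_{i+}^\perp$ with $P_iy=P_ix$. Then $x=(x-y)+y\in U_i^\perp+U_{i+}^\perp$.

**(iv) ⇒ (ix).** Apply the lemma to $U_i^\perp$ and $U_{i+}^\perp$, whose sum is $H$.

**(ix) ⇒ (viii).** Take $x=u\in U_i$.

**(viii) ⇒ (x).** For $u\in U_i$,

$$
\|P_{i+}u\|^2=\|u\|^2-\|P_{i+}^\perp u\|^2\le(1-\gamma_i^{-2})\|u\|^2 .
$$

Hence $P_{i+}P_i$ has norm less than $1$, and so does its adjoint $P_iP_{i+}$.

**(x) ⇒ (vii).** For $u\in U_i$ and $v\in\overline{U_{i+}}$,

$$
|\langle u,v\rangle|=|\langle u,P_iP_{i+}v\rangle|\le\|P_iP_{i+}\|\,\|u\|\,\|v\|.
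$$

Thus $c(U_i,U_{i+})<1$. Taking $u=v\in U_i\cap U_{i+}$ gives $u=0$, so the family is independent.

**(vii) ⇒ (vi).** We use downward induction on $i$, starting from the closed subspace $U_{(m-1)+}=U_m$. Suppose $U_{i+}$ is closed, and put $c=c(U_i,U_{i+})<1$. Since $U_i\cap U_{i+}=\{0\}$, all $u\in U_i$ and $v\in U_{i+}$ satisfy

$$
\|u+v\|^2\ge\|u\|^2+\|v\|^2-2c\|u\|\|v\|\ge(1-c)\big(\|u\|^2+\|v\|^2\big).
$$

By (A), applied to $(u,v)\mapsto u+v$, the sum $U_i+U_{i+}=U_{(i-1)+}$ is closed.

**(vi) ⇒ (v).** The subspaces $U_{0+},\dots,U_{(m-2)+}$ are closed by (vi), and so is $U_{(m-1)+}=U_m$. The lemma, applied to $U_i$ and $U_{i+}$, gives (1).

**(v) ⇒ (i).** Apply (1) successively for $i=1,\dots,m-1$. Since $P_{(m-1)+}=P_m$, we obtain, with $C=\prod_i\max\{1,\gamma_i\}$,

$$
\|P_{0+}x\|\le C\sum_{j=1}^m\|P_jx\|\qquad(x\in H).\tag{2}
$$

Consider the following map into the Hilbert direct sum:

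$$
J\colon\overline{U_{0+}}\to U_1\oplus\dots\oplus U_m,\qquad Jx=(P_1x,\dots,P_mx).
$$

By (2) and (A), its range is closed. If $(u_j)_j$ is orthogonal to this range, then $x=\sum_ju_j\in U_{0+}$ satisfies

$$
0=\sum_j\langle u_j,P_jx\rangle=\sum_j\langle u_j,x\rangle=\|x\|^2,
$$

so every $u_j=0$ by independence. Hence $J$ is onto, which gives (i). ∎

## 4. Two remarks

**Feshchenko's criterion follows as well.** Condition (vi) implies that the family is independent and $U_1+\dots+U_m$ is closed. Conversely, under these two assumptions the lemma with $r=m$ gives (2), and the last paragraph of the proof gives (i).

**Why the closed range theorem was not quoted.** Let $T\colon E\to F$ be a bounded operator between Hilbert spaces. In $H=E\oplus F$, let $U_1$ be the graph of $T$ and let $U_2=E\oplus\{0\}$. Then $U_1^\perp=\{(-T^*y,y):y\in F\}$ and $P_2^\perp(x,Tx)=(0,Tx)$. Moreover,

$$
U_1\cap U_2=\ker T\oplus\{0\},\qquad
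U_1+U_2=E\oplus\operatorname{ran}T,\qquad
U_1^\perp+U_2^\perp=\operatorname{ran}T^*\oplus F .
$$

For this pair, (iv) ⇔ (vi) ⇔ (viii) therefore reads

$$
T^*\text{ is onto}\iff T\text{ is injective with closed range}\iff T\text{ is bounded below}.
$$

These are the operator facts from which [7] starts, and the second equivalence is the one quoted in [2]. They are thus a case of the theorem, and quoting them assumes its analytic core. In Section 3 that core is proved directly.
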